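# RATIONAL CURVES IN BRANCHED ENVELOPES OF MEROMORPHY OF SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a symplectic two-sphere with positive double points and positive Chern number in a disc-convex Kähler surface. We give a short proof that it is homologous to a sum of rational curves in the envelope of meromorphy of any neighborhood, provided the envelope may branch along compact curves. Ivashkovich and Shevchishin asserted that the unbranched envelope contains a rational curve, but an example shows that the continuity principle used in their proof fails there. We recover their assertion in several broad cases, though not in general.

Bibliography: 19 titles.

## 0. Introduction

This paper concerns the continuation of meromorphic functions from a neighborhood of a two-sphere in a complex surface.

Let $U$ be a domain in a connected, second countable complex surface $X$. Its *envelope of meromorphy* $\pi:\widehat U\to X$ is the largest unbranched domain over $X$ that contains $U$ and to which all meromorphic functions on $U$ extend. It is a connected component of the space of germs of families of meromorphic functions.

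If the continued functions branch along a curve, then $\widehat U$ omits that curve. Putting back the compact branch curves gives the *completed envelope* $\widetilde U\supset\widehat U$ (Definition 3.1). It is a normal complex surface to which the same functions extend, and $\pi:\widetilde U\to X$ has discrete fibers.

Let $\omega$ be a Kähler form on $X$. An immersion $u$ of an oriented surface is *symplectic* if $u^*\omega>0$. Disc-convexity is recalled in §4; compact surfaces have this property.

**Main theorem.** *Suppose that $X$ is disc-convex and Kähler, and that $M=u(S^2)\subset X$ is a symplectically immersed sphere whose self-intersections are positive transverse double points. Let $c_1(X)[M]>0$, and let $U$ be any connected neighborhood of $M$. Then $M$ is homologous in $\widetilde U$ to a sum of rational curves. In particular, $\widetilde U$ contains a rational curve on which $\pi^*c_1(X)$ is positive.*

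The main theorem of Ivashkovich and Shevchishin [1] has the same hypotheses and places such a curve in $\widehat U$. **I do not prove that statement in full.** Its proof in [1] takes Gromov limits inside $\widehat U$, relying on Theorem 4.2 there, which says that $\widehat U$ is disc-convex. Example 3.1 below shows that this theorem is false. What I can prove for $\widehat U$ is the following.

**Supplement.** *A rational curve with $\pi^*c_1(X)>0$ exists in $\widehat U$ itself in each of these cases:*

*(a) $c_1(X)$ is positive on every rational curve in $X$;*

*(b) $X$ is compact and $[M]^2>0$, in which case $\widehat U=X$;*

*(c) $X$ is compact and not rational.*

If $M$ has $\delta$ double points, then $[M]^2=c_1(X)[M]-2+2\delta$. So for compact $X$ the only case left open is an embedded sphere of square $0$ or $-1$ in a rational surface violating (a). Non-compact surfaces violating (a) also remain open.

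The strategy comes from [1]–[3]: deform $M$ through pseudoholomorphic curves [6], and cross a degeneration by means of a holomorphic family. The parity argument in §1 and the use of Ramis's theorem are also taken from there. Three things become simpler.

1. No global theory of moduli spaces is needed. An induction on area replaces it.
2. No Banach manifolds of maps are glued together. In genus zero, partial fractions reduce the deformation problem to one Toeplitz equation. This extends the Laurent splitting on an annulus used in [1].
3. The continuity principle is proved, not quoted. Interpolation reduces it to Levi's theorem in the bidisc.

Nemirovski [5] treats related questions by Seiberg–Witten theory. A failure of the continuity principle on a threefold, caused by an essential singularity, appears in [4].

## 1. Transversality for spheres

We may assume that $u$ is smooth. Fix an open set $V$ with $M\subset V\Subset U$. Call an almost complex structure on $U$ *admissible* if it is $\omega$-tame and equals the given structure $J_{\rm st}$ outside $V$. On a surface containing $U$ we extend it by $J_{\rm st}$, in particular on all other sheets over $V$.

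**Lemma 1.1.** *$M$ is $J_0$-holomorphic for some admissible $J_0$.*

*Proof.* At a double point write $\omega=\omega_1+\omega_2+b$, where $\omega_i$ are the restrictions to the two tangent planes and $b$ is the mixed term. In suitable symplectic coordinates $z_1,z_2$ on these planes, $b$ is arbitrarily small, or equals $c\operatorname{Re}(dz_1\wedge dz_2)$, or equals $c\operatorname{Re}(dz_1\wedge d\bar z_2)$. In the last case positivity of the intersection means $|c|<1$. In every case $\omega$ tames the product structure.

Use this structure near the double point, in a chart that straightens both branches. It extends along $M$, and then over $U$, because tame structures form a contractible space, and so do those preserving a given symplectic plane. ∎

**Proposition 1.2.** *Let $Y\supset U$ be a smooth complex surface. There is a path $J_t$ of admissible structures from $J_0$ to $J_1=J_{\rm st}$ with the following property. The sphere $u$ at $t=0$, and every simple $J_t$-sphere in $Y$ that meets $V$ with $0<t<1$, deforms to a $J_{t'}$-sphere for all $t'$ near $t$.*

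*Proof.* By the implicit function theorem it suffices that the linearized Cauchy–Riemann operator $\mathcal D$ of such a sphere $v$ be onto. For a generic path, $\mathcal D$ becomes onto once $t$ is allowed to vary [7, §§3.1–3.2]. Hence $\dim_{\mathbb R}\operatorname{coker}\mathcal D\le1$.

Split $\mathcal D=\bar\partial+Q$ into its complex linear and antilinear parts. Invariance under reparametrization gives $\mathcal D\circ dv=dv\circ\bar\partial$. So $dv$ is holomorphic, and $Q$ vanishes on the line subbundle $L\subset v^*TY$ that it generates. Since $\deg L\ge2$, $\mathcal D$ is onto on $L$. Its cokernel is therefore that of the induced operator on $v^*TY/L$.

On a line bundle of degree $d$ over $S^2$, such an operator has index $2d+2$, is onto if $d\ge-1$, and is injective otherwise [8]. Thus the cokernel has even dimension, and so vanishes. For the immersion $u$ we have $d=c_1(X)[M]-2\ge-1$. ∎

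## 2. Gromov topology and deformations of non-compact rational curves

Let $\mathcal C\to\overline{\mathcal M}_{0,m}$ be the universal stable curve of genus zero, with fibers $\mathcal C_s$. We use Gromov's theorem in the following form ([6], [7, Chapter 5], and [9] for free boundaries).

**Theorem 2.1.** *Let $D_n$ be compact planar Riemann surfaces with $k$ boundary circles, whose collars are conformally identified with fixed annuli. Let $v_n:D_n\to X$ be $J_n$-holomorphic, with $J_n\to J$. Suppose that the $v_n$ have bounded area, take values in a compact set, and converge on the collars.*

*After passing to a subsequence and shrinking the collars, one can embed the $D_n$ in smooth fibers $\mathcal C_{s_n}$ so that:*

*(i) $s_n\to s_0$, and the collars converge to disjoint annuli in the smooth part of $\mathcal C_{s_0}$;*

*(ii) $D_n$ converges to the complement $D_0\subset\mathcal C_{s_0}$ of $k$ discs containing no nodes;*

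*(iii) the graphs of the $v_n$ converge to the graph of a $J$-holomorphic map $v:D_0\to X$.*

In the rest of this section $J_n=J_{\rm st}$ and $k\ge1$. Every component of $\mathcal C_{s_0}$ has a cross-ratio coordinate $z:\mathcal C\to\mathbb P^1$. It is an isomorphism on that component and on every smooth fiber, and is constant on the other components of $\mathcal C_{s_0}$.

Let $z_j$ be such a coordinate for the component containing the $j$-th hole, with $z_j=\infty$ in the hole. Enlarge the holes slightly, so that they become complements of bounded Jordan domains $G_j\subset\mathbb C$ with analytic boundaries. For $s$ near $s_0$ put
$$D(s)=\{x\in\mathcal C_s:\ z_j(x)\in G_j,\ 1\le j\le k\}.$$

**Lemma 2.2.** *Let $P\subset\mathcal C_s$ be a compact set containing no whole component, and let $v$ be a holomorphic map from a neighborhood of $P$ in $\mathcal C_s$ to a complex surface $X$. Then there are a neighborhood $W$ of $P$ in $\mathcal C$, a ball $B\subset\mathbb C^2$ and a holomorphic map $\Psi:W\times B\to X$ such that $\Psi(\cdot,0)$ extends $v$ and each $\Psi(x,\cdot)$ is an open embedding.*

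*Proof.* A small neighborhood $P'$ of $P$ in $\mathcal C_s$ is a Stein curve, so $v^*TX$ has a frame over it. Both $P'\subset\mathcal C$ and the graph of $v$ in $\mathcal C\times X$ have Stein neighborhoods [10]. Embed the latter neighborhood in $\mathbb C^N$, with a local holomorphic retraction $\rho$ onto it. By Cartan's Theorem B, the graph map and the frame extend to maps $a,b_1,b_2:W\to\mathbb C^N$. Put $\Psi=\operatorname{pr}_X\circ\,\rho(a+w_1b_1+w_2b_2)$ and shrink $W$ and $B$. ∎

**Theorem 2.3.** *Let $\varepsilon>0$. For every large $n$ there are a connected Riemann surface $T$, points $t_0,t_1\in T$ and holomorphic maps*
$$s:T\to\overline{\mathcal M}_{0,m},\qquad F:Z=\{(t,x):x\in D(s(t))\}\to X$$
*such that $(s(t),F(t,\cdot))$ equals $(s_0,v)$ at $t_0$ and $(s_n,v_n)$ at $t_1$. The graphs of all $F(t,\cdot)$ are $\varepsilon$-close to that of $v$.*

*Proof. Step 1: partial fractions.* In every compact component of $D_0$ make one more small hole $\{|z_j|\ge1\}$, $k<j\le l$, which contains no node and which $v$ maps into a coordinate ball. For these $j$ let $G_j=\Delta$ be the unit disc. Put
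$$P(s)=\{x\in\mathcal C_s:z_j(x)\in G_j,\ 1\le j\le l\},$$
and apply Lemma 2.2 to $v$ on $\overline{P(s_0)}$. Then $v_n(x)=\Psi(x,g_n(x))$ near this set, with $g_n\to0$ uniformly.

Let $\gamma_j^n$ be the Cauchy integral of $g_n$ in the variable $z_j$, over a fixed contour just outside $\overline G_j$. The function $g_n-\sum\gamma_j^n(z_j)$ extends holomorphically across every hole of the sphere $\mathcal C_{s_n}$, so it is constant. Absorb this constant into $\gamma_1^n$. Then
$$g_n=\sum_j\gamma_j^n(z_j),\qquad \gamma^n\to0\ \text{ in }\ \mathcal H=\bigoplus_{j=1}^lH^\infty(G_j,\mathbb C^2).$$

*Step 2: the equation.* For $(s,\gamma)$ near $(s_0,0)$ define
$$v_{s,\gamma}(x)=\Psi\Bigl(x,\sum_j\gamma_j(z_j(x))\Bigr),\qquad x\in P(s).$$
For $j>k$ regard this map, in the chosen coordinate ball, as a function of $z_j$ on a thin annulus $A=\{r<|z_j|<1\}$. Let $\Phi_j(s,\gamma)=(v_{s,\gamma})_+$ be the part of its Laurent series with positive powers. The map $\Phi_j$ is holomorphic, with values in $zH^\infty(\Delta,\mathbb C^2)$. By the maximum principle, $\Phi=(\Phi_j)$ vanishes exactly when $v_{s,\gamma}$ extends to a map of $D(s)$ close to $v$. In particular $\Phi(s_n,\gamma^n)=0$.

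The derivative of $\Phi$ at $(s_0,0)$ with respect to $(\gamma_j)_{j>k}$ is Fredholm. Its off-diagonal entries have finite rank, because $z_i$ is constant on the $j$-th component. Its diagonal entries have the form $\gamma\mapsto(a\gamma)_+$, where $a=\partial_w\Psi$ is an invertible matrix holomorphic near $\overline A$. The remainder $a\gamma-(a\gamma)_+$ is bounded by a multiple of $\|\gamma\|$ on a fixed neighborhood of $\overline A$, so it is a compact operator by Montel's theorem. Hence $\gamma\mapsto(a^{-1}\gamma)_+$ is an inverse modulo compact operators.

*Step 3: a curve of solutions.* By the implicit function theorem, $\Phi^{-1}(0)$ is locally the zero set of finitely many holomorphic functions on a Banach ball. Ramis's theorem [11, Chapter II] says that such a germ has finitely many irreducible components. Each has arbitrarily small representatives that a linear projection with finite-dimensional kernel presents as finite branched coverings of a Banach ball, with one point over the center.

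For large $n$, the point $(s_n,\gamma^n)$ lies in one of them. The preimage of a complex line through the center and the image of this point is a curve. An irreducible component of it through $(s_n,\gamma^n)$ covers the disc cut out by the line, and so contains $(s_0,0)$. Let $T$ be its normalization and put $F=v_{s,\gamma}$. ∎

## 3. Branch curves and the continuity principle

**Example 3.1** ($\widehat U$ need not be disc-convex). Let $X$ be the Hirzebruch surface containing a curve $E$ with $E^2=-2$. Identifying $\mathcal O(-2)\setminus E$ with $(\mathbb C^2\setminus0)/\pm1$ gives a locally biholomorphic map $q:\mathbb C^2\setminus0\to X$. Put
$$\varphi_t(z)=(z+t,\ z^2+it),\qquad L=\varphi_3(\overline\Delta)\cup\bigcup_{0\le t\le3}\varphi_t(\partial\Delta).$$

We claim that $L\cap(-L)=\varnothing$. A common point would give $z+z'=-\tau$ and $z^2+z'^2=-i\tau$ with $\tau=t+t'$. Then $\tau\le2$, so $|z|=|z'|=1$. If $\tau=0$, then $2z^2=0$. If $\tau>0$, then $z'=\bar z$ and $z^2+z'^2$ is real. Both cases are impossible.

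So $q$ maps a small neighborhood $\Omega$ of $L$ isomorphically onto a domain $U\subset X$. By the classical continuity principle in $\mathbb C^2$, the discs $\varphi_t$ lift to the envelope of $\Omega$. For $t>0$ they miss the origin, so the discs $q\varphi_t$ lift to $\widehat U$. As $t\to0$ they converge near the boundary, and their areas are bounded by Stokes' theorem.

Their centers project to points tending to $E$. But $\widehat U$ has no point over $E$. Indeed, the first coordinate $x$ of $\mathbb C^2$ extends meromorphically to $\widehat U$, while $x^2$ is a function on $X$ with a simple zero along $E$. Thus the discs leave every compact subset of $\widehat U$.

**Definition 3.1.** Let $B\subset X$ be a ball, $\Lambda\subset B$ a curve, and $W$ a component of $\pi^{-1}(B\setminus\Lambda)\subset\widehat U$ that covers $B\setminus\Lambda$ finitely. It extends uniquely to a normal branched covering $\overline W\to B$ [12]. Attach $\overline W$ to $\widehat U$ whenever all meromorphic functions on $\widehat U$ extend to it. As in [13], two points over $x\in X$ are identified if they single out the same component of $\pi^{-1}(B')$ for every small ball $B'\ni x$.

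The result is a Hausdorff normal surface $U^+$, and $\widehat U$ is exactly the set where $\pi$ is locally biholomorphic. The complement of $\widehat U$ is therefore analytic, and is a curve by purity of the branch locus. Deleting its non-compact connected components from $U^+$ gives the *completed envelope* $\widetilde U$. Put $R=\widetilde U\setminus\widehat U$.

**Lemma 3.2.** *Let $Z$ be a connected normal surface, $F:Z\to X$ a holomorphic map of generic rank $2$, and $\widehat F:H\to\widehat U$ a lift of $F$ over a domain $H\subset Z$. Assume that:*

*(i) $f\circ\widehat F$ extends meromorphically to $Z$ for every meromorphic $f$ on $\widehat U$;*

*(ii) every connected analytic subset of $Z$ disjoint from $H$ is compact.*

*Then $\widehat F$ extends to a holomorphic lift $\widetilde F:Z\to\widetilde U$.*

*Proof.* Where $F$ is locally biholomorphic, the germs of the extended functions define a lift to $\widehat U$. We first extend it to a map into $U^+$.

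Let $\Sigma$ be a compact connected component of a fiber of $F$, possibly a point. Some connected neighborhood $N$ of $\Sigma$ is mapped properly onto a ball $B$, and is a finite covering outside a curve $\Lambda\subset B$. The lift maps $N\setminus F^{-1}(\Lambda)$ onto a component $W$ as in Definition 3.1. By normality it extends to a proper surjection $N\to\overline W$. Each $f$ is meromorphic on $\overline W$ because its pull-back to $N$ is meromorphic. So $\overline W\subset U^+$.

The non-compact components of fibers form a curve $E\subset Z$. Such a component $\Sigma$ contains a point of $H$, by (ii). Let $y$ be the value of the lift there. The set of points of $\Sigma$ at which the lift extends with value $y$ is open. To see that it is closed, take a limit point and a connected neighborhood $N$ with $F(N)$ in a small ball $B$. The connected set $N\setminus E$ lifts into the sheet over $B$ containing $y$, so the lift extends to $N$. Thus $\widetilde F:Z\to U^+$ exists.

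Finally, let $R_0$ be a connected component of $U^+\setminus\widehat U$ that meets $\widetilde F(Z)$. By (ii), a component $\Sigma$ of $\widetilde F^{-1}(R_0)$ is compact. Choose a relatively compact neighborhood $N$ of $\Sigma$ whose closure contains no other point of $\widetilde F^{-1}(R_0)$, and a connected neighborhood $W$ of $R_0$ missing $\widetilde F(\partial N)$. The map
$$\widetilde F:N\cap\widetilde F^{-1}(W)\to W\tag{3.1}$$
is proper and of generic rank $2$, hence onto. So $R_0=\widetilde F(\Sigma)$ is compact. ∎

**Theorem 3.3** (continuity principle). *Let $v_n:D_n\to\widehat U$ be holomorphic maps that converge on the collars, with $k\ge1$, and let $\pi v_n\to v$ as in Theorem 2.1. For every large $n$ the map $v$ has a holomorphic lift $\tilde v:D_0\to\widetilde U$, possibly depending on $n$, which equals $\lim v_n$ on the collars. Moreover, $v_n$ is homotopic to $\tilde v$ composed with the contraction of the vanishing circles, by a homotopy that is small on the boundary.*

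*Proof.* If $v$ is constant, then $v_n$ stays in one sheet and there is nothing to prove. Otherwise choose a small disc $\delta\subset D(s_0)$ embedded by $v$, and a holomorphic function $h\not\equiv0$ near $v(\overline\delta)$ that vanishes on $v(\delta)$. A cross-ratio coordinate carries $\delta$ to the nearby fibers. Applying Lemma 2.2 to $v_n$, perturb it arbitrarily little so that $h\circ\pi v_n\not\equiv0$ on $\delta$.

Take $F:Z\to X$ from Theorem 2.3. The surface $Z$ is normal, since its singularities have the form $xy=t^a$. If $F$ had rank $1$, then $h\circ F$ would vanish near $\{t_0\}\times\delta$, hence on $T\times\delta$. This is false at $t_1$, so $F$ has generic rank $2$.

Let $\zeta_j$ be $z_j$ followed by a Riemann map $G_j\to\Delta$. Fix $\rho<1$ such that the collars $\{\rho<|\zeta_j|<1\}$ are disjoint and lie in the original ones. For small $\varepsilon$, the map $F$ lifts to $\widehat U$ on these collars, near $\lim v_n$. It also lifts near $v_n$ on the fibers over a small disc $T'\ni t_1$. Let $H$ be the union of these sets.

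A connected analytic set disjoint from $H$ is proper over $T$ and misses the fiber over $t_1$. So it is compact and lies in one fiber, which gives (ii) of Lemma 3.2.

To check (i), choose $N$ with $k\rho^N<1/4$ and put
$$w=\zeta_1^N+\dots+\zeta_k^N.$$
Then $|w|<1/4$ off the collars and $|w|>1/2$ near the boundary. Hence
$$(t,w):\{|w|<1/2\}\longrightarrow T\times\Delta_{1/2}$$
is proper and generically finite, of some degree $d$. The preimage of the Hartogs figure
$$H'=\bigl(T\times\{1/4<|w|<1/2\}\bigr)\cup\bigl(T'\times\Delta_{1/2}\bigr)$$
lies in $H$. The function $z_1$ is injective on each smooth curve $D(s)$, so it separates the $d$ points of a generic fiber. Lagrange interpolation therefore writes any meromorphic function on $H$ as
$$\sum_{i<d}a_i(t,w)\,z_1^i$$
over $H'$, with $a_i$ meromorphic on $H'$. By Levi's theorem [14], the $a_i$ extend meromorphically to $T\times\Delta_{1/2}$. The same formula then extends the function to $Z$.

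Lemma 3.2 now gives $\widetilde F$. Put $\tilde v=\widetilde F(t_0,\cdot)$. A path from $t_1$ to $t_0$ that avoids the other singular fibers gives the homotopy. ∎

## 4. Proof of the main theorem

We need only the following part of *disc-convexity*: holomorphic maps into $X$ from connected planar surfaces with a fixed positive number of boundary circles stay in a compact set if they have bounded area and converge on the collars.

Let $Y\to\widetilde U$ be the minimal resolution, and choose $J_t$ by Proposition 1.2. A *$J_t$-sphere* now means a non-constant $J_t$-holomorphic map $\mathbb P^1\to\widetilde U$. It lifts uniquely to $Y$. Its area is the integral of $\pi^*\omega$.

**Lemma 4.1.** *Let $K$ be the union of $\overline V$ and finitely many components of $R$, and let $N\Subset\widetilde U$ be a small neighborhood of $K$. Let $u_n$ be $J_{t_n}$-spheres of bounded area that meet $V$. After passing to a subsequence, one can cut them along a fixed number of circles so that:*

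*(i) each circle is the middle of an annulus on which $u_n$ converges in $\widehat U\setminus K$;*

*(ii) each piece, with its adjacent annuli, is mapped into $N$ or into $\widetilde U\setminus K$.*

*Proof.* We may assume $\overline N\setminus K\subset\widehat U$. Take a smooth function $\chi$ equal to $0$ near $K$ and to $5$ outside $N$, such that $2$ and $3$ are regular values of all $\chi_n=\chi\circ u_n$. An *inner core* is a component of $\{\chi_n\le2\}$ that meets $\{\chi_n\le1\}$. An *outer core* is a component of $\{\chi_n\ge3\}$ that meets $\{\chi_n\ge4\}$.

If there is no outer core, no cutting is needed. Otherwise each core has area bounded below, by monotonicity. So the number $\nu$ of cores is bounded.

Let $h$ be the continuous function equal to $0$ on the inner cores and $1$ on the outer cores, and harmonic elsewhere. Its Dirichlet integral $I$ is at most that of $\chi_n$, hence bounded. On a complementary region with $b$ boundary circles, $h$ is constant or has at most $b-2$ critical points. The cores and regions form a tree, so $\sum(b-1)=\nu-1$. Consequently some subinterval of $(0,1)$ of length $1/\nu$ contains no critical value.

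Its preimage consists of annuli that separate the inner cores from the outer ones. There are fewer than $\nu$ of them, since each remaining piece contains a core by the maximum principle. The flux of $h$ through each is at most $I$, so each has modulus at least $1/(\nu I)$.

These annuli are mapped holomorphically into the compact set $\{1\le\chi\le4\}\subset\widehat U$. A subsequence converges on them outside finitely many points. Pass to smaller annuli and cut along their middle circles. ∎

Put $\alpha=\int u^*\omega$.

**Proposition 4.2.** *The $J_t$-spheres of area at most $\alpha$ that meet $V$ all lie over one compact set $X_0\subset X$. If $u_n$ are such $J_{t_n}$-spheres in a fixed class $a\in H_2(\widetilde U)$ and $t_n\to\tau$, then $a$ is a sum of classes of simple $J_\tau$-spheres lying over $X_0$.*

*Proof.* Suppose the projections of some sequence leave every compact set. Apply Lemma 4.1 with $K=\overline V$. The pieces that miss $K$ project to holomorphic curves in $X$, and these contradict disc-convexity. This proves the first assertion.

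For a component $R_0$ of $R$, let $R_0^*$ be its Mumford pull-back to $Y$ [15]. This $\mathbb Q$-divisor has positive coefficients on all curves over $R_0$ and is orthogonal to the exceptional curves of the resolution. The lifts of the $u_n$ are homologous modulo exceptional curves. So $u_n\cdot R_0^*$ is independent of $n$, and it is positive exactly when $u_n$ meets $R_0$. Thus all $u_n$ meet the same finitely many components of $R$.

Include these components in $K$ and apply Lemma 4.1. Take $N$ to be a disjoint union of a neighborhood of $\overline V$ in $U$ and neighborhoods of the components. Each piece then projects to a map into $X_0$ that is holomorphic for $J_{t_n}$ or for $J_{\rm st}$. By Theorem 2.1 we may assume that these projections converge.

For a piece in $N$, pass to a limit of its graphs in $\mathcal C\times\overline N$. The limit is again a graph, because $\pi|_{\overline N}$ has finite fibers and small neighborhoods of a point of $\mathcal C$ meet the curves $\mathcal C_s$ in connected sets. So the piece converges in $\widetilde U$.

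Every other piece is holomorphic and lies in $\widehat U$, so Theorem 3.3 lifts its limit. Fix one large $n$. The lifted limits agree on the annuli and form a nodal $J_\tau$-curve of genus zero in $\widetilde U$. The homotopies are small along the cuts, so this curve is homologous to $u_n$. Its non-constant components are covers of simple spheres. ∎

**Proof of the main theorem.** By monotonicity, all $J_t$-spheres over $X_0$ have area at least some $\hbar>0$. We claim that every $J_t$-sphere with $0<t<1$ that meets $V$ and has area at most $\alpha$ is homologous to a sum of rational curves. We argue by induction on the integer part of $\text{area}/\hbar$.

Let $a$ be the class of the sphere. Let $\tau$ be the supremum of those $t<1$ for which $a$ contains a $J_t$-sphere meeting $V$. Proposition 4.2 writes $a$ as a sum of simple $J_\tau$-spheres. If $\tau=1$, they are rational curves.

Let $\tau<1$. The summands that miss $V$ are rational curves. A summand that meets $V$ cannot be the only one, since by Proposition 1.2 it persists beyond $\tau$. Its area is therefore smaller than that of $a$ by at least $\hbar$, and the induction hypothesis applies to it. This proves the claim.

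By Proposition 1.2, $u$ deforms to such a sphere for small $t>0$. So $[M]=\sum[C_i]$ with rational curves $C_i\subset\widetilde U$. Since $\sum\pi^*c_1(X)[C_i]=c_1(X)[M]>0$, one of the terms is positive. ∎

## 5. The unbranched envelope

We now prove the Supplement, using standard facts on surfaces from [19]. Let $p:Y\to X$ be the projection. We use Zariski's lemma in this form: a connected compact curve in the zero set of a non-constant holomorphic function has negative definite intersection matrix, unless it is a whole connected component of that set.

**Proof of (a).** It suffices to show that the lift in Theorem 3.3 misses $R$, for then §4 can be repeated with $\widehat U$ in place of $\widetilde U$.

Suppose it meets a component $R_0$. In (3.1), $\Sigma$ lies in the fiber over $t_0$, so $R_0$ consists of rational curves. The norm under (3.1) of a local coordinate $t-t_0$ vanishes on $R_0$. It also vanishes on another curve meeting $R_0$, because that fiber is connected and non-compact. Hence the curves $E_j\subset Y$ over $R_0$ form a connected negative definite configuration.

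By hypothesis $p^*K_X\cdot E_j\le0$, with strict inequality for some $j$. So on this configuration $p^*K_X\equiv\sum a_jE_j$ with all $a_j>0$. The Jacobian of $p$ vanishes on every $E_j$ and nowhere else nearby. Thus $K_Y\equiv\sum k_jE_j$ with all $k_j>1$.

Blowing down a $(-1)$-curve leaves the other $k_j$ unchanged. Eventually either a single $(-1)$-curve remains, with $k_j=1$, or the canonical class is nonnegative on all remaining curves, and then $k_j\le0$. This is a contradiction. ∎

For (b) and (c), let $C=\sum C_i$ be the cycle from the main theorem. In $Y$, the sphere $M$ is homologous to a divisor $C^*$ consisting of the strict transform of $C$ and exceptional curves. Since $M\subset\widehat U$, this divisor is orthogonal to every curve in $Y\setminus\widehat U$. It is therefore effective, and each such curve either lies in its support or misses it.

**Proof of (b).** We follow Nori's use of the Hodge index theorem [17]. Since $(\pi_*C)^2>0$, the surface $X$ is projective. Since $(C^*)^2>0$, part of $C^*$ supports an effective divisor that is positive on each of its components. Such a divisor has a pseudoconcave neighborhood, where the field of meromorphic functions has transcendence degree at most $2$ [16]. So every meromorphic $f$ on $U$ is algebraic over the function field of $X$, of some degree $d$.

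Let $X'\to X$ be the normalization of $X$ in this field extension. The pair $(p,f)$ defines a holomorphic map $Y\to X'$ that embeds $U$. Resolve the singularities of $X'$, and let $q$ be the resulting map to $X$. The image $M'$ of $M$ is homologous to a divisor, and
$$M'^2=q^*M\cdot M'=M^2,\qquad (q^*M)^2=dM^2.$$
The Hodge index theorem gives $d\le1$. So $f$ extends to $X$, and $\widehat U=X$. ∎

**Proof of (c).** By (b) we may assume that $M$ is embedded and $M^2\in\{0,-1\}$. Let $\mathsf E_i\subset X$ be the total transforms of the points blown up on a minimal model.

If $X$ is not ruled, the minimal model has nef canonical class. Since $M\sim\pi_*C$ and $K_X\cdot M<0$, we get $M\cdot\mathsf E_i<0$ for some $i$. For generic tame $J$ near $J_0$, both classes contain irreducible $J$-spheres (see §1 and [18]). Positivity of intersections gives $M\sim\mathsf E_i$, and so $\pi_*C=\mathsf E_i$. In this case let $g$ be a coordinate at the point to which $\mathsf E_i$ contracts. If $X$ is irrational ruled, then $\pi_*C$ lies in fibers, and we let $g$ be a local coordinate on the base.

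Suppose the support of $C^*$ is not negative definite. Then it contains a whole component of a level set of $g\circ p$. Nearby level curves are compact and lie in $\widehat U$. So $X$ is ruled, and these curves are unbranched coverings of smooth fibers. They are rational curves with $\pi^*c_1(X)=2$, as required.

Otherwise $(C^*)^2=K_Y\cdot C^*=-1$. Blow down $(-1)$-curves in the support as long as possible, and write $C^*=C'+\sum a_jE_j$. Here the $E_j$ are total transforms of points, and $C'$ is pulled back and satisfies $K_Y\cdot C'\ge0$. The two equalities force $C^*=E_j$ for some $j$.

Thus $C^*$ contracts to the center of a ball $B$, with $B\setminus0\subset\widehat U$. Its first exceptional curve $E$ has $C^*\cdot E=-1$, so $p$ is unbranched at a general point of $E$. Put $\Gamma=p(E)$. For an irreducible curve $\Theta\subset X$ with preimage $L_\Theta$ in $B$, we obtain
$$M\cdot\Theta=\operatorname{mult}_0L_\Theta\quad(\Theta\ne\Gamma),\qquad M\cdot\Gamma=\operatorname{mult}_0L_\Gamma-1.\tag{5.1}$$
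In the ruled case, with fiber $\mathsf F$, the equalities $M^2=K_X\cdot M=-1$ give $\pi_*C=\mathsf E_i$ or $\mathsf F-\mathsf E_i$. So two cases remain.

*Case 1: $\pi_*C=\mathsf E_i$.* By (5.1), $B\setminus0$ contains no preimage of $\mathsf E_i$. After $\mathsf E_i$ is contracted, the map from $B$ is locally biholomorphic off $0$, hence also at $0$. So $\pi$ has degree one near $C$, and $C\subset\widehat U$.

*Case 2: $\pi_*C=\mathsf F-\mathsf E_i$.* By (5.1), $\Gamma$ is the only component of the fiber through the blown-up point. The only preimage of the fiber in $B$ is a smooth curve $L$ over the first curve $\Theta$ of $\mathsf E_i$. Let $\mu$ be the common multiplicity of $\Gamma$ and $\Theta$ in the fiber. Then $g\circ p=x^\mu$ for suitable coordinates $(x,y)$ on $B$.

So $p$ lifts to the normalization $X'$ of $\{x^\mu=g\}$, which is unbranched over a neighborhood of $\mathsf E_i$. The copy of $\Theta$ that receives $L$ has multiplicity one. Hence $X'$ is bimeromorphic to $\Delta\times\mathbb P^1$, with this copy as central fiber.

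The resulting map $(x,a/b):B\dashrightarrow\Delta\times\mathbb P^1$ is locally biholomorphic off $0$. So $a_yb-ab_y$ vanishes nowhere off $0$, hence not at $0$, and the map is biholomorphic there. Thus $\widetilde U\to X'$ is locally biholomorphic along $C$.

If $\mu=1$, then $C\subset\widehat U$. If $\mu>1$, then $\pi_*C\ge\mathsf E_i$, and a component of $C$ over a $(-1)$-curve of $\mathsf E_i$ lies in $\widehat U$. ∎

**Remark.** A proof of the remaining cases must use that $U$ is a subset of $X$ and not merely a domain over it. To see this, let $\mathbb Z_3$ act on the blow-up of $\mathbb C^2$ by $(x,y)\mapsto(\zeta x,\zeta^2y)$, and let $X$ be the minimal resolution of the quotient. The complement $\Omega$ of the two fixed points is an unbranched domain over $X$. It is its own envelope, because $x$ and $y$ branch along the curves of the resolution. It contains a symplectic perturbation of the exceptional curve, with $c_1=1$, but no compact complex curve.
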